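\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\dlow}{\underline{\partial}}
\newcommand{\dup}{\overline{\partial}}

\title{Timestamps Delay Bad News}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender holds hard evidence about an evolving state and decides when to show it. I show that dating the evidence can hurt the receiver, at any discount rate. In the model of Kolb and Zhou (2026), unless the prior exceeds an explicit threshold, the game without timestamps has an equilibrium that releases good evidence at once, releases all bad evidence strictly earlier than under timestamps, and reveals every date through timing. If dates come to light with small probability, it is the only D1 equilibrium with immediate disclosure of good evidence. Dating only good evidence beats dating everything, for all parameters. For any bounded distribution of evidence about a stationary mean-reverting state, oldest-first disclosure of undated evidence unravels as the sender becomes patient. Disclosure of dated evidence does not.
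\end{abstract}

\section{Introduction}

An inspection report records what was found and when it was found. A photograph of the same defect may record only the first. When conditions change over time, the date is useful information, and one expects a receiver to prefer documents that carry it. Static theory supports this expectation. In a static evidence game, the refined equilibrium is the receiver's optimal mechanism \citep{hkp}, so allowing the sender to prove more cannot hurt her.

\citet{kz}, henceforth KZ, raise the question in a dynamic setting. Their sender obtains one piece of evidence about a binary Markov state at a random time, and he wants the receiver to be optimistic at every date. KZ solve the game with timestamps. Without timestamps, they construct equilibria in which evidence is stockpiled or held for long intervals. They conclude that timestamps hasten good news and ease the release of bad news. But the game without timestamps has many equilibria, and the comparison depends on which one is played.

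I show that for bad evidence the effect goes the other way. Dated bad evidence becomes less damaging each day that it is withheld. Undated bad evidence does not: if the receiver expects a delay of one month, she treats whatever she is shown as one month old. Waiting then postpones the damage without reducing it. Less suspicion is needed to make the sender talk, so the equilibrium delay is shorter. And because the delay is predictable, the receiver recovers the missing date.

Theorem \ref{thm:main} establishes this for every discount rate and every prior up to an explicit threshold, which exceeds the steady state. At each date, the receiver knows everything she would have known with timestamps, and once bad evidence starts to appear she knows strictly more. The threshold is exact: above it, no equilibrium without timestamps has this property.

Theorem \ref{thm:unique} addresses selection. Suppose that the date of a disclosed document comes to light with some probability, however small. Among equilibria with immediate disclosure of good evidence, the class in which KZ study bad evidence, exactly one outcome satisfies D1, and it is the one just described. The delay rises with the probability of verification and approaches the timestamps delay as that probability tends to one. If good evidence is dated, neither the restriction on the class nor the restriction on the prior is needed.

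Theorem \ref{thm:unravel} allows any bounded distribution of evidence. It is well known that unraveling fails when the sender may be uninformed \citep{dye,jk}. With timestamps it fails here too, however patient the sender is. Without timestamps it returns: equilibria that release bad evidence oldest first exist, and in all of them the longest delay tends to zero with the discount rate.

Section \ref{sec:model} gives the model and Section \ref{sec:ts} the benchmark. Sections \ref{sec:nots} and \ref{sec:general} contain the results, and Section \ref{sec:disc} discusses welfare and the limits of the analysis. Proofs are in the Appendix.

\subsection*{Related literature}

The closest work is KZ, from whom I take the model, the timestamps benchmark, and the auxiliary belief \eqref{eq:pdagger}. The idea of a separating ``first in, first out'' strategy is also theirs. They apply it to good evidence when the bad state is absorbing, where it produces delay that timestamps would remove. Their constructions and delay bounds for bad evidence concern strategies that ignore the age of the evidence. None of their theorems is contradicted here; the equilibrium I study lies outside that class.

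Unraveling goes back to \citet{grossman} and \citet{milgrom}. \citet{adk} introduce the Minimum Principle, whose argument I reuse in Lemma \ref{lem:basic}. In \citet{gks}, the timing of a disclosure affects its interpretation, but the state is fixed. \citet{mv}, \citet{aa}, and \citet{kss} study evolving states. In the last two papers, as here, the sender makes disclosures that lower the current belief. \citet{sss} study costly certification of the age of information. These papers do not compare delay with and without dates.

The reversal contrasts with the static results of \citet{hkp} and with \citet{lw}, who show that better evidence benefits the receiver. In the equilibrium below, delay serves as a signal, as in \citet{ap}. The differential equation and the argument against pooling adapt standard signaling methods \citep{mailath,cs,ramey}. One difference is that the equation has no initial condition and is pinned down by its long-run behavior.

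\section{Model}\label{sec:model}

A hidden state $\theta_t\in\{0,1\}$ leaves state $i$ at rate $\lambda_i>0$. The prior is $p_0=\Pr(\theta_0=1)\in(0,1)$. At a time $\tau$, exponential with rate $\mu$ and independent of the state, the sender privately obtains evidence of $\theta_\tau$. The evidence is \emph{good} if $\theta_\tau=1$ and \emph{bad} otherwise. He chooses a disclosure date in $[\tau,\infty]$, possibly at random, where $\infty$ means never. He maximizes $\mathbb E\int_0^\infty e^{-rt}\pi_t\,dt$, where $r>0$ and $\pi_t$ is the receiver's posterior that $\theta_t=1$.

I add one feature to this model of KZ. When bad evidence is disclosed, its date $\tau$ is \emph{verified}, that is, revealed to the receiver, with probability $\eps$. The corresponding probability for good evidence is $\eps_G$. The sender can neither foresee nor affect verification. The \emph{timestamps} game has $\eps=\eps_G=1$, and the \emph{no-timestamps} game has $\eps=\eps_G=0$.

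Equilibrium means perfect Bayesian equilibrium. After an unverified off-path disclosure at $t$, the receiver may hold any belief about $\tau\in[0,t]$. Silence is always on path, and $p_t$ denotes her posterior after silence through $t$.

An equilibrium is \emph{more informative} than the timestamps equilibrium if, for every $t$, the receiver's history up to $t$ almost surely determines the history she would have seen with timestamps. It is \emph{strictly} more informative at $t$ if, in addition, the two posteriors at $t$ differ with positive probability.

\paragraph{Belief evolution.} Let $\Lambda=\lambda_0+\lambda_1$ and $p^*=\lambda_0/\Lambda$. The probabilities that $\theta_t=1$ given no evidence, good evidence from $\tau$, and bad evidence from $\tau$ are, respectively,
\begin{gather*}
\phi_t=p^*+(p_0-p^*)e^{-\Lambda t},\\
q^{G,\tau}_t=p^*+(1-p^*)e^{-\Lambda(t-\tau)},\qquad q^{B,\tau}_t=p^*-p^*e^{-\Lambda(t-\tau)}.
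\end{gather*}
Let $g(s)=\mu e^{-\mu s}(1-\phi_s)$. If the evidence withheld at $t$ is exactly the bad evidence that arrived after a cutoff $c\le t$, then $p_t$ equals
\begin{equation}\label{eq:pdagger}
p^\dagger_{t,c}=\frac{e^{-\mu t}\phi_t+\int_c^t g(s)q^{B,s}_t\,ds}{e^{-\mu t}+\int_c^t g(s)\,ds}.
\end{equation}

\section{Timestamps}\label{sec:ts}

With timestamps, the belief after disclosure does not depend on when the disclosure was made. The sender therefore waits until his evidence is no worse than silence.

\begin{fact}[KZ, Theorem 1]\label{fact:ts}
The timestamps game has a unique equilibrium. Good evidence is disclosed on arrival. Bad evidence obtained at $\tau$ is disclosed at the unique date $t=D^T(\tau)>\tau$ that solves $q^{B,\tau}_t=p^\dagger_{t,\tau}$.
\end{fact}

The delay does not depend on $r$. It is easiest to see how it is determined when $p_0=p^*$. If all bad evidence is held for $d$ units of time, then from date $d$ onward silence lowers the belief below $p^*$ by a constant amount $s$. Disclosure lowers it by $z=p^*e^{-\Lambda d}$. By \eqref{eq:pdagger}, the ratio $s/z$ is
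\begin{equation}\label{eq:R}
R(d)=\frac{(1-p^*)\int_0^d\mu e^{\mu a}e^{\Lambda(d-a)}\,da}{1+(1-p^*)(e^{\mu d}-1)}.
\end{equation}
We have $R(0)=0$, and the timestamps delay $a^*$ solves $R(a^*)=1$.

\section{No timestamps}\label{sec:nots}

\subsection{Equilibrium characterization}

Keep $p_0=p^*$, and suppose that the receiver expects a delay of $d$. Disclosure then does damage with present value $z/(\Lambda+r)$. Waiting costs $s$ per unit of time. It earns interest on the damage at rate $r$. It also shrinks the damage at rate $\Lambda$, but only if the date turns out to be verified. The first-order condition is therefore
\begin{equation}\label{eq:beta}
R(d)=\beta,\qquad\text{where}\quad \beta:=\frac{r+\eps\Lambda}{r+\Lambda}.
\end{equation}
Whenever $\eps<1$, we have $\beta<1$, so \eqref{eq:beta} has a solution $d<a^*$.

For other priors the delay varies over time. Let $c(t)$ be the arrival date of the bad evidence disclosed at $t$. The first-order condition becomes
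\begin{equation}\label{eq:foc}
p^\dagger_{t,c(t)}-q^{B,c(t)}_t=(1-\beta)\bigl(p^*-q^{B,c(t)}_t\bigr)\,\dot c(t).
\end{equation}
With timestamps the right side is zero. Here it is positive, because waiting makes the evidence look more recent. So the sender discloses while his evidence is still worse than silence. The proof finds a solution of \eqref{eq:foc} that remains feasible forever. It is preceded by a phase in which bad evidence is withheld or, for low priors, disclosed at once.

Immediate disclosure of good evidence is optimal provided that
\begin{equation}\label{eq:prior}
p_0\le 1-\frac{(1-\eps_G)\lambda_1}{\Lambda+r}.
\end{equation}
This holds for all $r$ if $p_0\le p^*$, and for all parameters if $\eps_G=1$.

\begin{theorem}[Timestamps delay bad evidence]\label{thm:main}
Suppose that $\eps<1$ and \eqref{eq:prior} holds. There is an equilibrium in which good evidence is disclosed on arrival and bad evidence obtained at $\tau$ is disclosed at $D(\tau)$, where $D$ is continuous and strictly increasing, and
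\[
\tau\le D(\tau)<D^T(\tau)\qquad\text{for every }\tau\ge0 .
\]
This equilibrium is more informative than the timestamps equilibrium, and strictly so at every $t>D(0)$.
\end{theorem}

I call it the \emph{separating equilibrium}. It does not rely on threats. The only off-path disclosures are of bad evidence before $D(0)$, and they are unprofitable under every belief.

The following result of KZ shows that the restriction on the prior cannot be relaxed.

\begin{fact}[KZ, Proposition 3]\label{fact:stock}
If $p_0>(\lambda_0+r)/(\Lambda+r)$, then every equilibrium of the no-timestamps game has dates $t>0$ at which the sender holds undisclosed good evidence with positive probability.
\end{fact}

At such a date, a receiver who has heard nothing cannot tell whether good evidence has arrived. With timestamps she can. Together with Theorem \ref{thm:main}, this gives an exact condition.

\begin{cor}
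The no-timestamps game has an equilibrium more informative than the timestamps equilibrium if and only if $p_0\le(\lambda_0+r)/(\Lambda+r)$.
\end{cor}

\subsection{Equilibrium selection}

When $\eps=0$, all holders of bad evidence rank future disclosure dates in the same way. This is why many patterns of disclosure can be sustained. Any $\eps>0$ breaks the tie. Recent evidence loses its force faster than old evidence, so its holder gains more from waiting. Bad evidence must then come out in order of arrival.

This ordering also gives force to the D1 criterion of \citet{ck}. Let $\loss_t(\tau)$ be the amount by which the holder of bad evidence from $\tau\le t$ lowers his payoff, discounted to date $0$, by disclosing at $t$ rather than optimally. A change in the receiver's belief at $t$ shifts this loss equally for all $\tau$. So D1 takes a simple form.

\begin{definition}
An equilibrium satisfies D1 if, for every $t$, the belief after an unverified disclosure of bad evidence at $t$ is concentrated on the dates $\tau\in[0,t]$ that minimize $\loss_t(\tau)$, counting limits of minimizing sequences as minimizers.\footnote{At almost every on-path date this follows from Bayes' rule. At a date where no feasible belief would tempt any type, it can be imposed without changing the outcome.}
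\end{definition}

D1 rules out the bursts of disclosure constructed by KZ. The holder of the oldest evidence in a burst would disclose just before it and be recognized. What remains is unique.

\begin{theorem}[Uniqueness]\label{thm:unique}
Suppose that $0<\eps<1$ and \eqref{eq:prior} holds.
\begin{enumerate}
\item[(i)] The separating equilibrium satisfies D1. Every D1 equilibrium in which good evidence is disclosed on arrival has the same outcome.
\item[(ii)] If $\eps_G=1$, good evidence is disclosed on arrival in every equilibrium. Hence, for all $p_0,\lambda_0,\lambda_1,\mu$, and $r$, the D1 outcome is unique and is more informative than the timestamps equilibrium.
\end{enumerate}
\end{theorem}

\subsection{Equilibrium properties}

The schedule $D$ depends on $r$ and $\eps$ only through $\beta$. Verification thus acts exactly like impatience. Write $D_\beta$ for the schedule.

\begin{proposition}\label{prop:cs}
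\begin{enumerate}
\item[(i)] $D_\beta(\tau)$ is continuous and nondecreasing in $\beta\in(0,1)$, and it tends to $D^T(\tau)$ as $\beta\to1$. If $\beta<\beta'$ and $D_{\beta'}(\tau)>\tau$, then $D_\beta(\tau)<D_{\beta'}(\tau)$.
\item[(ii)] Equation \eqref{eq:beta} has a unique solution $d$. If $p_0\le p^*$, then $D(\tau)\le\tau+d$ for all $\tau$, with equality if $p_0=p^*$. When $\eps=0$,
\[
d\le\frac1\mu\log\Bigl(1+\frac r{\lambda_1}\Bigr)\le\frac{r}{\mu\lambda_1}.
\]
\end{enumerate}
\end{proposition}

By continuity, the separating equilibrium at $\eps=0$ is the limit of those selected in Theorem \ref{thm:unique}. The effect can be large. With $\lambda_0=\lambda_1=1$, $\mu=1/2$, and $p_0=p^*$, the delay with timestamps is about $1.16$. Without timestamps it is about $0.67$ at $r=1$ and $0.16$ at $r=0.1$.

\section{General evidence}\label{sec:general}

\subsection{Unraveling}

Proposition \ref{prop:cs} shows that a patient sender conceals almost nothing. This does not depend on the evidence being binary. Let $\theta_t$ be a stationary real-valued process with mean zero and finite variance, and let $\pi_t$ be the receiver's posterior mean. Evidence has a \emph{content} $X$, independent of $\tau$, such that
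\[
\mathbb E[\theta_{\tau+a}\mid\tau,X]=Xe^{-\Lambda a}\qquad\text{for all }a\ge0 .
\]
The distribution of $X$ is bounded and nondegenerate, but otherwise arbitrary. Let $-\bar h<0$ be the lowest point of its support. One example is a bounded value that is redrawn at rate $\Lambda$ and observed with any kind of noise. I compare the timestamps game with the no-timestamps game.

\begin{definition}
An equilibrium without timestamps is \emph{orderly} if evidence with $X\ge0$ is disclosed on arrival and, for each content $-h<0$, there is a continuous nondecreasing cutoff $c(t,h)\in[0,t]$ with two properties. Evidence obtained at $\tau>0$ is disclosed at the first $t$ with $c(t,h)\ge\tau$, or never if there is none. A disclosure at $t$ is attributed to the arrival date $c(t,h)$.
\end{definition}

This is the form that D1 imposes on bad evidence when $0<\eps<1$, since Steps 1--3 of the proof of Theorem \ref{thm:unique} apply to each content separately. The definition places no bound on delay.

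\begin{theorem}[Unraveling without timestamps]\label{thm:unravel}
\begin{enumerate}
\item[(i)] For every $r$, an orderly equilibrium exists.
\item[(ii)] Fix $\eta>0$ and suppose that
\[
\frac r{\Lambda+r}<b(\eta):=\Pr\bigl(X\le-\bar he^{-\Lambda\eta/4}\bigr)\bigl(e^{-\mu\eta/2}-e^{-\mu\eta}\bigr).
\]
Then, in every orderly equilibrium, all evidence is almost surely disclosed within $\eta$ of its arrival.
\item[(iii)] There is $\bar s\in(0,\bar h)$, independent of $r$, such that in every equilibrium with timestamps, evidence with content $x<-\bar s$ is withheld for at least $\Lambda^{-1}\log(|x|/\bar s)$.
\end{enumerate}
\end{theorem}

Since $b(\eta)>0$ for every $\eta$, the longest delay vanishes as $r\to0$. In the static model of \citet{dye}, the worst type pays for silence once, and he pays less than disclosure would cost him. Here he pays for silence at every date, while the cost of disclosure stays bounded. A small amount of lasting suspicion is enough to move a patient sender, and a short delay is enough to create it. Timestamps undo this by letting him wait until disclosure is harmless.

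\subsection{Robustness}

Exponential decay is not needed for unraveling to be an equilibrium. Let $X$ take finitely many values, each with positive probability, and write $v_x(a)=\mathbb E[\theta_{\tau+a}\mid\tau,X=x]$. Assume only that each $v_x$ is Lipschitz and integrable, with $v_x(0)\neq0$. This covers every irreducible finite Markov chain in steady state, with any finite signal that has no exactly neutral realization.

\begin{proposition}\label{prop:robust}
There is a constant $N$ such that, for all small $r$, the no-timestamps game has an equilibrium in which all evidence is disclosed within $Nr$ of its arrival. In contrast, there is $t_0>0$ such that, for every $r$ and every equilibrium with timestamps, no evidence with $v_x(0)<0$ is disclosed before $t_0$.
\end{proposition}

This construction uses frequent bursts, and I make no selection claim for it.

\section{Discussion}\label{sec:disc}

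\subsection{Welfare}

The comparison in Theorem \ref{thm:main} is an inclusion of information sets. The receiver is therefore weakly better off without timestamps in every decision problem that does not feed back into the game. Under quadratic loss, she is strictly better off at each date after $D(0)$. The sender's ex ante payoff is the same in every equilibrium, by iterated expectations. Removing timestamps is thus an ex ante Pareto improvement.

In the setting of Theorem \ref{thm:unravel}, let $\hat\theta_t$ be the sender's own estimate of the state. The receiver's loss from not sharing his information is $\mathbb E\int_0^\infty e^{-\rho t}(\hat\theta_t-\pi_t)^2dt$, where $\rho\ge0$ is her discount rate. An orderly equilibrium reveals the date of each disclosure, so this loss is at most $\bar h^2\eta$ under the condition in part (ii). With timestamps, the proof of part (iii) bounds it below by $\mathbb E\int_0^\infty e^{-\rho t}((-\hat\theta_t-\bar s)^+)^2dt$, which is positive and independent of $r$.

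KZ identify two functions of a timestamp: it stops old good evidence from passing as new, and it lets old bad evidence prove its age. The results here give them opposite signs. The first protects the receiver when the prior is high. The second harms her. By Theorem \ref{thm:unique}(ii), a certifier serves her better by dating favorable reports and leaving unfavorable ones hard to date.

\subsection{Modeling assumptions}

Four limits should be noted. First, when good evidence is undated, uniqueness is proved only among equilibria that disclose it on arrival. Second, when \eqref{eq:prior} fails, I do not rank the receiver's total payoffs. Third, with general evidence the comparison is for a patient sender; the ranking at every date and every discount rate is proved for binary evidence. Fourth, evidence arrives once, so disclosure ends the receiver's suspicion. The arguments use this, and I do not treat repeated arrivals.

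\appendix
\section{Proofs}

\subsection{Preliminaries}

Let $k=\Lambda+r$ and $\kappa=k/(1-\eps)=\Lambda/(1-\beta)$. Note that $\kappa>\Lambda$. It helps to use units in which evidence does not decay. Define the \emph{shortfall} of a belief $\pi$ at date $t$ as $e^{\Lambda t}(1-\pi/p^*)$. Bad evidence from $\tau$ has shortfall $e^{\Lambda\tau}$. Having no evidence has shortfall $\omega_0:=1-p_0/p^*<1$. The shortfall of $p^\dagger_{t,c}$ is
\[
L(t,c)=\frac{e^{-\mu t}\omega_0+\int_c^tg(s)e^{\Lambda s}ds}{e^{-\mu t}+\int_c^tg(s)\,ds}\in[\omega_0,e^{\Lambda t}).
\]
Let $\ell^*(t)=\max_{c\in[0,t]}L(t,c)$. For $w\in\mathbb R$, define $\Phi(t,w)=w-L(t,c)$, where $e^{\Lambda c}$ is the point of $[1,e^{\Lambda t}]$ nearest to $w$. The function $\Phi$ is continuous, and it is Lipschitz in $w$ uniformly over bounded sets of $t$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] $L(t,c)$ is strictly increasing in $t$ and exceeds $e^{\Lambda c}$ for large $t$. The function $\ell^*$ is continuous, strictly increasing, and unbounded.
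\item[(ii)] $\Phi(t,w)$ has the same sign as $w-\ell^*(t)$.
\item[(iii)] If $u\ge v\ge\ell^*(t)$, then $\Phi(t,u)-\Phi(t,v)\ge u-v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The derivative $\partial_tL$ has the sign of $\mu e^{-\mu t}(L-\omega_0)+g(t)(e^{\Lambda t}-L)>0$. As $t\to\infty$, the weight on $\omega_0$ vanishes. The claims about $\ell^*$ follow.

(ii) The difference $L(t,c)-w$ has the sign of $e^{-\mu t}(\omega_0-w)+\int_c^tg(s)(e^{\Lambda s}-w)\,ds$. The cutoff used to define $\Phi(t,w)$ maximizes this expression over $c$. So $\ell^*(t)-w$ and $-\Phi(t,w)$ both have the sign of the maximum.

(iii) The derivative $\partial_cL$ has the sign of $L-e^{\Lambda c}$, which is nonpositive when $e^{\Lambda c}\ge\ell^*(t)$.
\end{proof}

Write $\dlow$ and $\dup$ for the lower and upper right Dini derivatives. Call a continuous function $w$
\begin{itemize}
\item \emph{fast} if $w\le e^{\Lambda t}$, and $\dlow w\ge\kappa\Phi(t,w)$ wherever $w>1$;
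\item \emph{slow} if $w\ge\max\{1,\ell^*\}$, and $\dup w\le\kappa\Phi(t,w)$ wherever $w<e^{\Lambda t}$.
\end{itemize}

\begin{lemma}[Comparison]\label{lem:comp}
If $u$ is fast and $v$ is slow on a half-line $[s,\infty)$, then $u\le v$ there.
\end{lemma}

\begin{proof}
Wherever $u>v$, we have $u>1$ and $v<e^{\Lambda t}$, so $\dlow(u-v)\ge\kappa(u-v)$ by Lemma \ref{lem:basic}(iii). A positive gap would therefore grow at rate at least $\kappa>\Lambda$ forever. But $u-v\le e^{\Lambda t}$.
\end{proof}

Finally, let $\ell_t$ be the shortfall of $p_t$. Let $w_t\in[1,e^{\Lambda t}]$ be the receiver's expectation of $e^{\Lambda\tau}$ after an unverified disclosure of bad evidence at $t$. Up to a term independent of $t$, the holder of bad evidence from $\tau$ who discloses at $t$ earns $-(p^*/k)\,C(\tau,t)$, where
\begin{equation}\label{eq:C}
C(\tau,t)=\int_0^tke^{-ks}\ell_s\,ds+e^{-kt}\bigl[\eps e^{\Lambda\tau}+(1-\eps)w_t\bigr].
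\end{equation}
The second term vanishes as $t\to\infty$ and is zero at $t=\infty$. I refer to this sender as type $\tau$. He minimizes $C(\tau,\cdot)$ over $[\tau,\infty]$.

\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{Step 1: The differential equation.} Equation \eqref{eq:foc} is
\begin{equation}\label{eq:ode}
\dot W=\kappa\Phi(t,W)
\end{equation}
with $W=e^{\Lambda c}$. Solutions of \eqref{eq:ode} are unique and global, forward in time and backward to $t=0$.

Let $t_1$ be the smallest $t\ge0$ with $\beta e^{\Lambda t}\ge\omega_0$. We have
\begin{equation}\label{eq:bdry}
\kappa\Phi(t,e^{\Lambda t})-\Lambda e^{\Lambda t}=\kappa(\beta e^{\Lambda t}-\omega_0).
\end{equation}
So solutions cross the curve $e^{\Lambda t}$ only downward before $t_1$, and only upward after $t_1$. Moreover, $\Phi(t,\ell^*(s))\le0$ for $t\ge s$. Hence a solution with $W(s)\le\ell^*(s)$ satisfies $W(t)\le\ell^*(s)<\ell^*(t)$ for all $t>s$.

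Consider initial values $W(t_1)\in[\ell^*(t_1),e^{\Lambda t_1}]$. Those for which the solution later lies strictly above $e^{\Lambda t}$ form a relatively open set containing the upper endpoint. Those for which it later lies strictly below $\ell^*$ form a relatively open set containing the lower endpoint. Each condition persists once it holds, so the two sets are disjoint. By connectedness, some initial value lies in neither. Let $W$ be its solution, extended to $[0,\infty)$.

Then $W>\ell^*$ everywhere, since otherwise $W$ would later fall below $\ell^*$. Thus $\dot W>0$ and $W\to\infty$. The set where $W>e^{\Lambda t}$ is an initial subinterval of $[0,t_1)$, possibly empty.

\paragraph{Step 2: Strategy and beliefs.} Define
\[
\hat w(t)=\min\{W(t),e^{\Lambda t}\},\qquad w(t)=\max\{1,\hat w(t)\}=e^{\Lambda c(t)},\qquad D(\tau)=\hat w^{-1}(e^{\Lambda\tau}).
\]
The function $\hat w$ is continuous, strictly increasing, and unbounded, with $\hat w(0)\le1$. So $D$ is well defined, continuous, and strictly increasing, and $D(\tau)\ge\tau$.

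Type $\tau$ discloses at $D(\tau)$, or at once if that date has passed. Good evidence is always disclosed at once. Unverified good evidence is taken to be fresh, and unverified bad evidence disclosed at $t$ is attributed to $c(t)$. These beliefs obey Bayes' rule, and they give $w_t=w(t)$ and $\ell_t=L(t,c(t))$.

\paragraph{Step 3: Bad evidence.} Differentiating \eqref{eq:C} gives, except at finitely many dates,
\[
e^{kt}\partial_tC(\tau,t)=k\eps\bigl(w(t)-e^{\Lambda\tau}\bigr)+(1-\eps)\bigl[\dot w(t)-\kappa\Phi(t,w(t))\bigr].
\]
The square bracket is zero where $w=W$. It is negative where $W<1$, because there $\dot w=0$ and $1>\ell^*$. It is positive where $W>e^{\Lambda t}$, by \eqref{eq:bdry}. In particular, $w$ is both fast and slow, which is used later.

For $t\in(\tau,D(\tau))$, we have $W<e^{\Lambda t}$ and $w\le e^{\Lambda\tau}$, so the derivative is nonpositive. For $t>D(\tau)$, we have $W>1$ and $w>e^{\Lambda\tau}$, so it is nonnegative. The strategy is therefore optimal at every history. Before $D(0)$, the belief $w_t=1$ is the most favorable one possible, so any other belief also deters deviations.

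\paragraph{Step 4: Good evidence.} Since $\ell_t\ge\omega_0$, we have $p_t\le\phi_t$. For good evidence from $\tau$, the derivative of the payoff in the disclosure date $t\ge\tau$, multiplied by $e^{rt}$, is
\begin{align*}
&p_t-p^*-(1-p^*)\bigl[\eps_Ge^{-\Lambda(t-\tau)}+(1-\eps_G)r/k\bigr]\\
&\qquad\le e^{-\Lambda t}\Bigl(p_0-p^*-(1-p^*)\bigl[\eps_G+(1-\eps_G)r/k\bigr]\Bigr).
\end{align*}
The right side is nonpositive by \eqref{eq:prior}. So immediate disclosure is always optimal.

\paragraph{Step 5: Comparison with timestamps.} By Fact \ref{fact:ts} and Lemma \ref{lem:basic}(ii), $\ell^*(D^T(\tau))=e^{\Lambda\tau}$. On the other hand, $\ell^*(D(\tau))<\hat w(D(\tau))=e^{\Lambda\tau}$. Since $\ell^*$ is increasing, $D(\tau)<D^T(\tau)$.

Every disclosure reveals $\tau$, and it comes no later than with timestamps. So the receiver's history determines the timestamps history. If $t>D(0)$, the set of $\tau$ with $D(\tau)\le t<D^T(\tau)$ is an interval of positive length. For bad evidence from this interval, the posterior is constant with timestamps and strictly decreasing in $\tau$ in the separating equilibrium. \qed

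\subsection{Proof of Theorem \ref{thm:unique}}

\subsubsection{Part (i)}

Fix a D1 equilibrium in which good evidence is disclosed on arrival. Measure losses in the units of $C$.

\paragraph{Step 1: Bad evidence is disclosed in order.} Let $\tau<\tau'$, with optimal dates $t$ and $t'$. If $t>t'$, both dates are feasible for both types. Adding the two optimality conditions gives $\eps(e^{\Lambda\tau'}-e^{\Lambda\tau})(e^{-kt'}-e^{-kt})\le0$, which is false. Hence any selection $\sigma(\tau)$ of optimal dates is nondecreasing, and all but countably many types have a unique optimal date.

Let $c(t)=\sup\{\tau:\sigma(\tau)\le t\}$, with $\sup\emptyset=0$ and $c(0-)=0$. Then $c$ is nondecreasing and right-continuous, $c(t)\le t$, and $\ell_t=L(t,c(t))$.

\paragraph{Step 2: Beliefs.} Let $\tau,\tau'\le t$ and $\sigma(\tau')\ge\tau$. Type $\tau$ could disclose at $\sigma(\tau')$, so
\begin{equation}\label{eq:loss}
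\loss_t(\tau)-\loss_t(\tau')\ge\eps\bigl(e^{\Lambda\tau}-e^{\Lambda\tau'}\bigr)\bigl(e^{-kt}-e^{-k\sigma(\tau')}\bigr).
\end{equation}
The right side is positive if $\tau<\tau'<c(t-)$, since then $\sigma(\tau')<t$. It is also positive if $c(t)<\tau'<\tau$, since then $\sigma(\tau')>t$. In both cases the bound is locally uniform in $\tau$. So D1 concentrates the belief at $t$ on $[c(t-),c(t)]$.

\paragraph{Step 3: No bursts.} Suppose that $c(t-)<c(t)$. The types in $(c(t-),c(t))$ disclose at $t$, so Bayes' rule gives $w_t>e^{\Lambda c(t-)}$. By Step 2, $w_s\le e^{\Lambda c(t-)}$ for $s<t$. Since $\eps<1$, each of these types gains by disclosing slightly before $t$, a contradiction. Hence $c$ is continuous, and $w_t=e^{\Lambda c(t)}$ for all $t$. It follows that $C$ is continuous on $\{\tau\le t\le\infty\}$.

\paragraph{Step 4: No pauses after disclosure begins.} Suppose that $c$ equals $\tau$ on a maximal nondegenerate interval with endpoints $t_a<t_b\le\infty$. On this interval,
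\[
\partial_tC(\tau,t)=ke^{-kt}\bigl(L(t,\tau)-e^{\Lambda\tau}\bigr).
\]
As $\tau'\downarrow\tau$, we have $\sigma(\tau')\to t_b$. By continuity, $t_b$ is optimal for type $\tau$. Lemma \ref{lem:basic}(i) then implies that $t_b<\infty$ and that $L(t,\tau)<e^{\Lambda\tau}$ on $[t_a,t_b)$. Thus $C(\tau,t_b)<C(\tau,t_a)$.

If $\tau>0$, then $\sigma(\tau')\to t_a$ as $\tau'\uparrow\tau$, so $C(\tau,t_a)\le C(\tau,t_b)$, a contradiction. Therefore $c=0$ on some interval $[0,t_0]$ with $0\le t_0<\infty$, and $c$ is strictly increasing afterward. On $[0,t_0]$ we have $\Phi(t,1)\ge0$, and so $\ell^*\le1$. For $t>t_0$, monotonicity of $\sigma$ gives $\sigma(c(t))=t$.

\paragraph{Step 5: Uniqueness.} For $t'>t>t_0$, type $c(t)$ weakly prefers $t$ to $t'$. Divide this inequality by $t'-t$ and let $t'\downarrow t$. By \eqref{eq:C}, the result is $\dlow w_t\ge\kappa\Phi(t,w_t)$. So $(w_t)$ is fast.

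Next let $t\ge t_0$ and $c(t)<t$. For $t'$ slightly above $t$, type $c(t')$ can disclose at $t$ and weakly prefers $t'$. The same calculation gives $\dup w_t\le\kappa\Phi(t,w_t)$. This inequality also holds before $t_0$, where $w_t$ is constant and $\Phi\ge0$. Since $w_t$ is nondecreasing, it implies $w_t\ge\ell^*(t)$ whenever $c(t)<t$. When $c(t)=t$, this bound is automatic. So $(w_t)$ is slow.

The function $w$ of Theorem \ref{thm:main} is also fast and slow. Two applications of Lemma \ref{lem:comp} give $w_t=w(t)$ for all $t$. Hence $\sigma(\tau)=D(\tau)$ for all $\tau>0$.

It remains to check that the separating equilibrium satisfies D1. At $t\ge D(0)$, type $c(t)$ has zero loss. At $t<D(0)$, inequality \eqref{eq:loss} with $\tau'=0$ shows that type $0$ has the smallest loss.

\subsubsection{Part (ii)}

Let $\eps_G=1$ and fix any equilibrium. In this part, ``type $\tau$'' holds good evidence. His gain from waiting until $t$ is $\int_\tau^te^{-rs}(p_s-q^{G,\tau}_s)\,ds$.

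Suppose first that a finite date $\sigma>\tau$ is optimal for some type $\tau$. Since $q^{G,\tau}_s$ is strictly increasing in $\tau$, no type in $(\tau,\sigma)$ finds it optimal to wait beyond $\sigma$. Let $\bar\tau$ be the supremum of the types $\tau'\in[\tau,\sigma)$ that have an optimal date in $(\tau',\sigma]$. Take such types $\tau_n\to\bar\tau$, with optimal dates $\sigma_n\in(\tau_n,\sigma]$.

Types in $(\bar\tau,\sigma)$ disclose on arrival. So, at any $s\in(\tau_n,\sigma_n)$, all withheld evidence induces a belief of at most $q^{G,\tau_n}_s+\Lambda(\bar\tau-\tau_n)$. Given silence, the sender has no evidence with probability at least $e^{-\mu\sigma}$. Also, $\phi_s\le q^{G,\tau_n}_s-(1-p_0)e^{-\Lambda\sigma}$. Therefore
\[
p_s\le q^{G,\tau_n}_s+\Lambda(\bar\tau-\tau_n)-(1-p_0)e^{-(\mu+\Lambda)\sigma}.
\]
For large $n$, this makes waiting until $\sigma_n$ strictly worse than disclosing at once, a contradiction. So good evidence is disclosed on arrival or never.

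Suppose now that never disclosing is optimal for some type $\tau$. Then, from any $t\ge\tau$, permanent silence is worth more than $p^*/r$. Disclosing bad evidence is worth less than $p^*/r$. Hence only fresh good evidence is disclosed after $\tau$.

Fix $s>\tau$. Given silence through $\tau$, the expectation of $\theta_s$ is below $q^{G,\tau}_s$, because $p_\tau<1$. Given a disclosure in $(\tau,s]$, it is at least $q^{G,\tau}_s$. So $p_s<q^{G,\tau}_s$ for all $s>\tau$, and type $\tau$ should disclose at once. This contradiction proves the first claim. The second follows from part (i) and Theorem \ref{thm:main}, since \eqref{eq:prior} holds when $\eps_G=1$. \qed

\subsection{Proof of Proposition \ref{prop:cs}}

(i) Let $\beta<\beta'$, so that $\kappa<\kappa'$. Since $\Phi\ge0$ along $w_{\beta'}$, this function is fast for $\kappa$. Lemma \ref{lem:comp} gives $w_{\beta'}\le w_\beta$, and so $D_\beta\le D_{\beta'}$. Suppose that $D_\beta(\tau)=D_{\beta'}(\tau)=t>\tau$. Then both solutions of \eqref{eq:ode} equal $e^{\Lambda\tau}<e^{\Lambda t}$ at $t$, with $\Phi>0$. It follows that $w_{\beta'}>w_\beta$ just after $t$, a contradiction.

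Let $\beta_n\to\beta\in(0,1)$. The values $W_{\beta_n}(T)$ are bounded for a fixed large $T$. By continuous dependence, every subsequence has a further subsequence converging locally uniformly to a solution of \eqref{eq:ode} that lies between $\ell^*$ and $e^{\Lambda t}$ after $t_1$. Steps 2 and 3 of the proof of Theorem \ref{thm:main} apply to this limit. By Lemma \ref{lem:comp}, it generates the same $w$, and hence the same $D$. This proves continuity.

For $\beta$ near $1$, we have $t_1=0$. Lemma \ref{lem:basic} then gives
\[
\kappa\int_0^T(W-\ell^*)\,dt\le W(T)-W(0)\le e^{\Lambda T}-\omega_0 .
\]
As $\beta\to1$, we have $\kappa\to\infty$. Since $W$ is increasing and $\ell^*$ is continuous, $W\to\ell^*$ pointwise. Thus $D_\beta(\tau)\to D^T(\tau)$.

(ii) A solution $d$ exists because $R(0)=0$ and $R(a^*)=1$. Let $u(t)=e^{\Lambda(t-d)}$ for $t\ge d$. If $p_0=p^*$, then $L(t,t-d)=R(d)u=\beta u$. Hence $\dot u=\kappa\Phi(t,u)>0$, so $u$ is fast and slow. By Lemma \ref{lem:comp}, $u=w$. So $D(\tau)=\tau+d$, which also shows that $d$ is unique.

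For a general prior, $L(t,t-d)-\beta u$ has the sign of
\[
e^{-\mu t}(\omega_0-\beta u(t))+\int_{t-d}^tg(s)\bigl(e^{\Lambda s}-\beta u(t)\bigr)ds .
\]
This is zero at $p_0=p^*$. Lowering $p_0$ raises $\omega_0$ and $g$, and the integrand is positive. So for $p_0\le p^*$ we have $\kappa\Phi(t,u)\le\dot u$, and $u$ is fast. Hence $u\le w$ and $D(\tau)\le\tau+d$.

Finally, \eqref{eq:R} gives $R(d)\ge n/(1+n)$, where $n=(1-p^*)(e^{\mu d}-1)$. So $n\le\beta/(1-\beta)$. When $\eps=0$, this reads $e^{\mu d}-1\le r/\lambda_1$. \qed

\subsection{Proof of Theorem \ref{thm:unravel}}

Let $F$ be the distribution of $-X$ restricted to $(0,\bar h]$. The shortfall of a posterior mean $\pi$ at $t$ is now $-e^{\Lambda t}\pi$, so evidence with content $-h$ from $\tau$ has shortfall $he^{\Lambda\tau}$. Write $s_t=-p_t$ and $\ell_t=e^{\Lambda t}s_t$, and let $K(t)=\int_0^tke^{-ku}\ell_u\,du$. As in \eqref{eq:C}, a sender who discloses at $t$ and is assigned shortfall $w$ bears the cost $K(t)+e^{-kt}w$. Never disclosing costs $K(\infty)$.

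\subsubsection{Optimal cutoffs}

Fix a measurable path $s$ with values in $[0,\bar h]$. For $h\in(0,\bar h]$, define
\begin{align*}
f(t,h)&=K(t)+he^{-rt},& V(t,h)&=\min_{T\in[t,\infty]}f(T,h),\\
z(t,h)&=e^{kt}\bigl(V(t,h)-K(t)\bigr),& w(t,h)&=\max\Bigl\{h,\ \max_{u\le t}z(u,h)\Bigr\}.
\end{align*}
Here $f$ is the cost of disclosing when the evidence is taken to be fresh. All four functions are continuous, $V$ is nondecreasing in $t$, and $0\le z\le he^{\Lambda t}$. Moreover, $V(\cdot,h)$ is constant on any interval where $z(t,h)<he^{\Lambda t}$, because $V<f$ there.

\begin{lemma}\label{lem:snell}
Given $s$, the disclosure dates prescribed by a cutoff $c(\cdot,h)$ are optimal under the associated beliefs if and only if $he^{\Lambda c(t,h)}=w(t,h)$ for all $t$.
\end{lemma}

\begin{proof}
Suppress $h$ as an argument. Suppose that the equality holds. Disclosure at any $t\ge\tau$ costs $K(t)+e^{-kt}w(t)\ge V(t)\ge V(\tau)$. Type $\tau>0$ discloses at the first date $\sigma$ with $z(\sigma)\ge he^{\Lambda\tau}$. On $[\tau,\sigma)$ we have $z<he^{\Lambda t}$, so $V(\sigma)=V(\tau)$. If $\sigma$ is finite, then $w(\sigma)=z(\sigma)$, and his cost is $V(\sigma)$. If $\sigma=\infty$, his cost is $K(\infty)=V(\infty)$. In both cases he attains the lower bound.

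Conversely, suppose that $c$ is optimal. Let $\tilde w=he^{\Lambda c}$, $\tilde f(t)=K(t)+e^{-kt}\tilde w(t)$, and $\tilde V(t)=\min_{T\in[t,\infty]}\tilde f(T)$. Since $\tilde f\le f$, we have $\tilde V\le V$.

Let $t>0$. If $c(t)=t$, type $t$ discloses at once, so $\tilde V(t)=f(t)$. If $c(t)<t$, a type in $(c(t),t)$ waits beyond $t$, so $\tilde V$ is constant near $t$. Let $T\ge t$ be the first date with $c(T)=T$, or $\infty$ if there is none. Then $\tilde V(t)=\tilde V(T)=f(T)\ge V(t)$. Hence $\tilde V=V$.

It follows that $\tilde f\ge V$, that is, $\tilde w\ge z$. Since $\tilde w$ is nondecreasing and at least $h$, we get $\tilde w\ge w$. If $\tilde w(t)>h$, type $c(t)$ discloses at some $\sigma\le t$ with $\tilde w(\sigma)=\tilde w(t)$. Optimality gives $\tilde f(\sigma)=V(\sigma)$. So $\tilde w(t)=z(\sigma)\le w(t)$.
\end{proof}

\subsubsection{Part (i)}

Let $A(t,h)=t-\Lambda^{-1}\log(w(t,h)/h)$ be the age of the oldest withheld evidence with content $-h$. Give weight one to the event that no evidence has arrived by $t$. Evidence with content $-h$ and age $a$ then has weight $\mu e^{\mu a}\,da\,dF(h)$. So Bayes' rule requires $s=\Psi(s)$, where
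\[
\Psi(s)_t=\frac{\int\int_0^{A(t,h)}\mu e^{\mu a}he^{-\Lambda a}\,da\,dF(h)}{1+\int(e^{\mu A(t,h)}-1)\,dF(h)}\in[0,\bar h].
\]
The paths with values in $[0,\bar h]$ form a convex, compact, metrizable subset of $L^\infty(\mathbb R_+)$ in the weak-$*$ topology. If $s^n\to s$ in this topology, then $K^n(t)=\int_0^tke^{-ru}s^n_u\,du$ converges to $K(t)$ uniformly on $[0,\infty]$. Hence $A^n\to A$ pointwise, and $\Psi(s^n)\to\Psi(s)$ pointwise and boundedly. Thus $\Psi$ is continuous, and the Schauder--Tychonoff theorem gives a fixed point. We take its continuous version, $\Psi(s)$.

By Lemma \ref{lem:snell}, the cutoffs are optimal. Costs are continuous on $[t,\infty]$, so at all remaining histories the sender can use his earliest optimal date. For content $x\ge0$, which is taken to be fresh, the derivative of the payoff in the disclosure date is $e^{-rt}(p_t-rx/k)\le0$. So immediate disclosure is optimal.

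\subsubsection{Part (ii)}

Fix an orderly equilibrium. By Lemma \ref{lem:snell}, its cutoffs are given by $w$. Write $\bar w(t)=w(t,\bar h)$ and $\bar A(t)=A(t,\bar h)$.

The function $z(t,\cdot)$ is a minimum of affine functions with nonnegative slopes and intercepts. Hence $(h/\bar h)\bar w(t)\le w(t,h)\le\bar w(t)$. Equivalently,
\begin{equation}\label{eq:ages}
\bar A(t)-\Lambda^{-1}\log(\bar h/h)\le A(t,h)\le\bar A(t).
\end{equation}
It therefore suffices to show that $\bar A\le\eta$. Write $b=b(\eta)$, and suppose that $\bar A(t_0)>\eta$ for some $t_0$.

\paragraph{Step 1: Delay creates suspicion.} Let $\bar A(t)\ge\eta$. Let $E$ be the set of evidence with $h\ge\bar he^{-\Lambda\eta/4}$ and age between $\bar A(t)-\eta$ and $\bar A(t)-\eta/2$. By \eqref{eq:ages}, all of it is withheld. Its weight is $be^{\mu\bar A(t)}$, while the total weight of silence is at most $e^{\mu\bar A(t)}$. So $E$ has probability at least $b$ given silence. Every piece in $E$ has shortfall at least $e^{\Lambda\eta/4}\bar w(t)$, and no silent type has a negative shortfall. Hence $\ell_t\ge b\bar w(t)$.

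\paragraph{Step 2: The delay grows without bound.} While $\bar A\ge\eta$, we have $z(t,\bar h)\le\bar w(t)<\bar he^{\Lambda t}$. So $V(\cdot,\bar h)$ is constant, and
\[
\partial_tz(t,\bar h)=k\bigl(z(t,\bar h)-\ell_t\bigr)\le k(1-b)\bar w(t).
\]
The running maximum then satisfies $\dup\bar w\le k(1-b)\bar w$. Thus $\bar A$ increases at rate at least $(kb-r)/\Lambda$, which is positive by assumption. It follows that $\bar A$ increases to infinity on $[t_0,\infty)$. Also, $V(\cdot,\bar h)$ is constant on that half-line, so it equals $K(\infty)$. Therefore, for $t\ge t_0$,
\[
z(t,\bar h)=z_\infty(t):=e^{kt}\bigl(K(\infty)-K(t)\bigr)\in[0,\bar w(t)].
\]

\paragraph{Step 3: Unbounded delay is impossible.} Let $\zeta(t)=e^{-\Lambda t}\bar w(t)=\bar he^{-\Lambda\bar A(t)}$, which decreases to zero. If $t\ge t_0$ and $h\ge\zeta(t)$, then for every $T\ge t$,
\[
f(T,h)-K(\infty)=e^{-kT}\bigl(he^{\Lambda T}-z_\infty(T)\bigr)\ge e^{-rT}\bigl(h-\zeta(T)\bigr)\ge0 .
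\]
So $z(t,h)=z_\infty(t)$. All withheld evidence with $h\ge\zeta(t)$ thus has shortfall at least $z_\infty(t)$.

The other silent types have no evidence or have $h<\zeta(t)$. The total weight of silence is at least that of $E$. By \eqref{eq:ages}, the probability of these other types given silence is therefore at most
\[
\delta(t):=\frac{e^{-\mu\bar A(t)}+F\bigl((0,\zeta(t))\bigr)}{b}\longrightarrow0 .
\]
Combining these facts with Step 1 gives
\[
\ell_t-z_\infty(t)\ge\bigl[b(e^{\Lambda\eta/4}-1)-\delta(t)\bigr]\bar w(t).
\]
Since $\bar w\ge\bar h$, the right side eventually exceeds a positive constant. But $\dot z_\infty=k(z_\infty-\ell)$. So $z_\infty$ becomes negative, a contradiction.

\subsubsection{Part (iii)}

For $s>0$, let $\Gamma(s)=\int\int_0^\infty\mu e^{\mu a}(he^{-\Lambda a}-s)^+\,da\,dF(h)$. This function is finite, continuous, and nonincreasing. It is positive near zero and vanishes at $\bar h$. So it has a unique fixed point $\bar s\in(0,\bar h)$.

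Under any strategy, Bayes' rule says that $s_t$ is the weighted integral of $-xe^{-\Lambda a}-s_t$ over the withheld contents $x$ and ages $a$. If $s_t>0$, this is at most $\Gamma(s_t)$. Hence $p_t\ge-\bar s$ for all $t$. With timestamps, a sender whose evidence satisfies $xe^{-\Lambda a}<-\bar s$ therefore gains strictly by waiting until $xe^{-\Lambda a}=-\bar s$. \qed

\subsection{Proof of Proposition \ref{prop:robust}}

Let $f_x=\Pr(X=x)$ and $H_x(a)=\int_0^\infty e^{-ru}v_x(a+u)\,du$. Then $H_x'=rH_x-v_x$, and $|H_x|\le M$ for a constant $M$ independent of $r$. Call $x$ \emph{positive} or \emph{negative} according to the sign of $v_x(0)$. Let
\[
m=\mu\sum_{x\text{ positive}}f_xv_x(0)=\mu\sum_{x\text{ negative}}f_x|v_x(0)|>0,\qquad \Delta=\frac{8Mr}{m}.
\]
All evidence will be disclosed by the next positive multiple of $\Delta$, at which point play restarts. So it suffices to describe $[0,\Delta]$. Throughout, $r$ is small.

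Negative evidence is disclosed at $\Delta$, and it is taken to be fresh if disclosed off path. Positive evidence is disclosed oldest first, and a disclosure of $x$ at $t$ is assigned the age $a_x(t)$. Setting $a_x=t$ for negative $x$, Bayes' rule gives
\[
p_t=\frac{\sum_xf_x\int_0^{a_x}\mu e^{\mu u}v_x(u)\,du}{1+\sum_xf_x(e^{\mu a_x}-1)}.
\]
If $a_x\le t/4$ for all positive $x$, a first-order expansion gives $-2mt\le p_t\le-mt/2$.

\paragraph{Positive evidence.} Let the ages of positive evidence start at zero and solve, with reflection at zero,
\[
\dot a_x=\frac{p_t-rH_x(a_x)}{v_x(a_x)-rH_x(a_x)},
\]
where these ages are truncated at $t/4$ on the right side. The coefficients are Lipschitz, so the reflected system has a unique solution. The denominator lies in $[v_x(0)/2,2v_x(0)]$, and the numerator is at most $rM-mt/2$. Hence $\dot a_x<1/4$, and the truncation never binds.

The bound on the numerator changes sign at $\Delta/4$. Integrating it shows that $a_x(\Delta/4)\le2r^2M^2/(mv_x(0))$. It also shows that $a_x$ would fall by at least $9r^2M^2/(2mv_x(0))$ over $[\Delta/4,\Delta]$ if it stayed positive. So $a_x(\Delta)=0$.

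By construction, the payoff $\int_0^te^{-ru}p_u\,du+e^{-rt}H_x(a_x(t))$ is constant while $a_x>0$, and it is nonincreasing otherwise. Evidence from $\tau$ is disclosed at the unique $t$ with $t-a_x(t)=\tau$, and $a_x>0$ on $[\tau,t)$. So this date is optimal, and the belief is correct.

\paragraph{Negative evidence.} Disclosure at $\Delta$ is worth $Q_x$, the average of $H_x(a)$ over $[0,\Delta]$ with weights $e^{\mu a}$. Since $H_x'\ge|v_x(0)|/2$ on this interval, $Q_x\ge H_x(0)+|v_x(0)|\Delta/4$. Disclosing earlier is worth $H_x(0)$. Waiting until $\Delta$ is worth at least $Q_x-2m\Delta^2-r\Delta M$, which is larger. Skipping one burst in favor of the next changes the payoff by at most
\[
r\Delta M-e^{-r\Delta}m\Delta^2/4=r\Delta M(1-2e^{-r\Delta})<0 .
\]
So disclosure at the next burst is optimal. This proves the first claim with $N=8M/m$.

\paragraph{Timestamps.} Under any strategy, $|p_t|\le(e^{\mu t}-1)\sup_{x,a}|v_x(a)|$. Hence there is $t_0>0$, independent of $r$, such that $p_t>v_x(a)$ for all negative $x$ and all $a,t\le t_0$. Waiting until $t_0$ is then strictly better than disclosing earlier. \qed

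\end{document}
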